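\documentclass[twocolumn,amsmath,aps,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Wr}{{\cal W}}
\newcommand{\cV}{{\cal V}}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\begin{document}

\title{Classification of iso-spectral potentials in noncommutative quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the iso-spectral partners of the noncommutative Wheeler-DeWitt
equation with $V(\phi)=V_0e^{-\lambda\phi}$, $V_0>0$, $\lambda^2<6$, in a class
of localized deformations that can have any strength and can depend on both
minisuperspace variables. A potential has the transition probabilities of the
exponential model if and only if it belongs to an explicit family, given by
Wronskians of Hankel functions with $2N$ real parameters, $N=0,1,2,\dots$.
Nonseparable partners are excluded by a uniqueness theorem for inverse
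scattering with noncommutative time, which we prove at arbitrary coupling. It
follows that the noncommutative parameter only translates the iso-potentials and
cannot tune the values of their minima.
\end{abstract}

\maketitle

Quantum cosmology grew out of the canonical quantization of homogeneous
geometries in the late 1960's \cite{dewitt}. For these minisuperspace models the
Wheeler-DeWitt (WDW) equation is a Klein-Gordon equation in which the volume
serves as time, and twenty years later it was being studied as a scattering
problem between small and large volumes. In third quantization the mixing of
positive and negative frequencies is read as the creation of universes
\cite{third}, and an exponential potential gives an exactly Planckian spectrum
\cite{planck}. One would like to know which other models give the same spectrum.

Supersymmetry entered the subject through supergravity \cite{macias}, and its
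quantum mechanical version is the usual tool for questions of this kind.
Darboux transformations and shape invariance have produced families of partner
WDW equations \cite{rosu,garcia,shape}. For particle creation in commutative
cosmology, Schmidt and Floerchinger \cite{schmidt} have recently reconstructed
asymptotically static histories from the spectrum and its phase, and Ageeva and
Stepanov \cite{ageeva} have built continuous families of histories with a common
spectrum. All these works rest on an ordinary differential equation for each
mode.

Noncommutativity was brought to minisuperspace in \cite{ncqc}, by writing the
WDW equation with the Moyal product. Guzm\'an, Sabido and Socorro \cite{gss}
applied the factorization method to the exponential model in this setting. They
obtained a one-parameter family of iso-potentials, studied it through plots, and
suggested that the noncommutative parameter $\theta$ could control the minima
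and hence the dark energy. Later work has constructed supercharges for deformed
models with quadratic potentials \cite{lopez}. Potentials that depend on both
variables are harder to treat, since the Moyal product makes them nonlocal in
time. Direct scattering by Moyal potentials was studied in \cite{borris}, and in
\cite{lechner} for cut-off potentials with noncommutative time at small
coupling. We know of no uniqueness theorem for the inverse problem.

The purpose of this letter is to pass from examples of iso-potentials to their
classification. We first construct, in closed form, a family with arbitrarily
many parameters that preserves the transition probabilities of all the modes at
once. We then show that it contains every exponentially localized separable
partner. Lastly we prove that the scattering data determine a Moyal potential in
a slab, whatever its strength, and use this to exclude nonseparable partners.

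The model is the flat Friedmann-Robertson-Walker universe with scale factor
$e^\alpha$ and a scalar field with potential $V=V_0e^{-\lambda\phi}$, where
$V_0>0$ and $\lambda^2<6$. For $8\pi G=1$ the constraint is
$\Pi_\alpha^2-6\Pi_\phi^2-12e^{6\alpha}V=0$. We use the variables
$x=6\alpha-\lambda\phi$ and $y=\sqrt6(\lambda\alpha-\phi)$, which are those of
\cite{gss} with both signs reversed, so that $x$ grows with the volume. Imposing
$[x,y]=i\theta$ with $\theta\neq0$, the noncommutative WDW equation is
\begin{equation}
(\partial_x^2-\partial_y^2)\Psi+U\star\Psi=0,
\label{wdw}
\end{equation}
with $U=U_0=\gamma e^x$ and $\gamma=2V_0/(6-\lambda^2)>0$. We shall compare
$U_0$ with other potentials $U(x,y)$. The product $U\star$ is the Weyl ordered
operator $U(x-\frac\theta2\Pi_y,\,y+\frac\theta2\Pi_x)$.

It is convenient to use the operator representation of the Moyal product
\cite{douglas}. Write $\Psi=\int e^{i\eta y}\psi\,d\eta$ and regard $\psi$ as a
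function of
\begin{equation}
\xi=x-\tfrac12\theta\eta,\qquad t=x+\tfrac12\theta\eta .
\label{xit}
\end{equation}
The two arguments of $U$ become $\xi$ and $-i\theta\partial_\xi$. Thus $U\star$
is an operator $\hat U$ acting on $\xi$ at fixed $t$, and
\begin{equation}
(\partial_t+\partial_\xi)^2\psi+(\eta^2+\hat U)\psi=0,\qquad
\eta=\frac{t-\xi}{\theta}.
\label{wdw2}
\end{equation}
We call a potential {\it admissible} if
\begin{equation}
\hat U=\gamma e^\xi+q(\xi)+\hat w,\qquad |q(\xi)|\le Ce^{-\epsilon|\xi|},
\label{class}
\end{equation}
where $q$ is real, $0<\epsilon\le1$, and $\hat w$ is a bounded self-adjoint
operator on $L^2(-R,R)$, extended by zero. The constants $C$, $\epsilon$, $R$
and the norm of $\hat w$ are arbitrary. We refer to $|\xi|<R$ as the slab.

For example, let $w(x,y)=\int w_k(x)e^{iky}dm(k)$ be real, where $m$ is a finite
measure of compact support and the $w_k$ are uniformly bounded and supported in
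one bounded interval. Then
\[
(\hat w\psi)(\xi)=\int w_k(\xi+\tfrac12\theta k)\,\psi(\xi+\theta k)\,dm(k)
\]
has the required form for every $\theta$. No decay in $y$ is needed.

Let us first take $\hat w=0$. Each mode then obeys
\begin{equation}
\psi''+(\eta^2+U)\psi=0,\qquad U=\gamma e^\xi+q(\xi).
\label{ode}
\end{equation}
The Jost solution $f(\xi,\eta)\sim e^{-i\eta\xi}$, $\xi\to-\infty$, is given by
its usual Volterra series. It is analytic for $\im\eta>-\epsilon/2$, and
$f(0,\eta)$, $f'(0,\eta)$ are $O(1+|\eta|)$ for $\im\eta\ge0$. At large volume
we put $z=2\sqrt\gamma\,e^{\xi/2}$ and define the solution $h=z^{-1/2}\chi$ by
\[
\chi(z)=e^{iz}-\int_z^\infty\!\sin(z'-z)\,
\frac{4\eta^2+4q+\frac14}{z'^2}\,\chi(z')\,dz' .
\]
Iteration bounds $|\chi-e^{iz}|$ and $|\chi_z-ie^{iz}|$ by
$\exp[C(1+|\eta|^2)/z]-1$. Hence $h$ is entire and even in $\eta$, and
\begin{equation}
\begin{split}
h&=z^{-1/2}e^{iz}\,[1+O(1/z)],\\
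h'&=\tfrac i2z^{1/2}e^{iz}\,[1+O(1/z)].
\end{split}
\label{has}
\end{equation}
A second solution is $h^*(\xi,\eta)=\overline{h(\xi,\bar\eta)}$. With the
Wronskian $\Wr(a,b)=ab'-a'b$ we have $\Wr(h^*,h)=i$, and therefore
\begin{equation}
f=-iA\,h^*+iA^\sharp h,\qquad A(\eta)=\Wr(f,h),
\label{bog}
\end{equation}
where $A^\sharp(\eta)=\overline{A(-\bar\eta)}$. For real $\eta\neq0$ the
coefficient of $e^{i\eta\xi}$ in $h$ at $\xi\to-\infty$ is $A(\eta)/2i\eta$.
Conservation of $\Wr(f,\bar f)$ gives $|A(\eta)|^2-|A(-\eta)|^2=2\eta$, and the
number of universes created in the mode $\eta>0$ is
$n(\eta)=|A(-\eta)|^2/2\eta$.

For the exponential potential these solutions are
\begin{equation}
\begin{split}
f_0&=\gamma^{i\eta}\,\Gamma(1-2i\eta)\,J_{-2i\eta}(z),\\
h_0&=\sqrt{\pi/2}\;e^{i\pi/4}e^{\pi\eta}H^{(1)}_{-2i\eta}(z),
\end{split}
\end{equation}
which lead to the known Planck distribution,
\begin{equation}
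\begin{split}
A_0&=(2\pi)^{-1/2}e^{3\pi i/4}e^{\pi\eta}\gamma^{i\eta}\,\Gamma(1-2i\eta),\\
n_0&=(e^{4\pi\eta}-1)^{-1}.
\end{split}
\label{A0}
\end{equation}

If $\hat w\neq0$, Eq.~(\ref{ode}) still holds outside the slab, so
$\psi=a_+f(\xi,|\eta|)+a_-f(\xi,-|\eta|)$ for $\xi<-R$ and $\psi=b_+h^*+b_-h$
for $\xi>R$. Let $a_\pm(\eta)$ be square integrable, with compact support in
$\eta\neq0$. We show below that exactly one solution has these amplitudes and
vanishes in the slab for $t\ll0$. This defines the scattering map
$S:(a_+,a_-)\mapsto(b_+,b_-)$, which in general mixes different values of
$\eta$. We say that $U$ is {\it iso-spectral} to $U_0$ if it has the same
transition probabilities. That is, $S$ is multiplication by a $2\times2$ matrix
function of $\eta$ whose entries have the same moduli as for $U_0$. For
$\hat w=0$ this just means $n=n_0$, or equivalently $|A|=|A_0|$ on the real axis.

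Our main result is the following. {\it An admissible potential is iso-spectral
to $U_0$ if and only if it is independent of $y$ and equal to}
\begin{equation}
\begin{split}
U_N&=\gamma e^x+2\frac{d^2}{dx^2}
\ln\bigl|\Wr(u_1,\bar u_1,\dots,u_N,\bar u_N)\bigr|,\\
u_j&=H^{(1)}_{-2i\zeta_j}\bigl(2\sqrt\gamma\,e^{x/2}\bigr),
\end{split}
\label{UN}
\end{equation}
{\it for some $N\ge0$ and some $\zeta_1,\dots,\zeta_N$ with $\re\zeta_j>0$ and
$\im\zeta_j>0$, coincident values being understood as a limit. These potentials
are real and nonsingular, and}
\begin{equation}
A_N(\eta)=A_0(\eta)\prod_{j=1}^N\frac{\eta+\bar\zeta_j}{\eta+\zeta_j}.
\label{AN}
\end{equation}
In particular, different unordered lists of parameters give different
potentials.

To construct the family we use second order supersymmetry with complex conjugate
factorization energies \cite{andrianov,fernandez}, which was applied to a
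potential unbounded from below in \cite{bermudez}. The point here is the choice
of seed, which must contain a single frequency at large volume. Take any
potential of the form (\ref{ode}), let $\zeta=k+i\kappa$ with $k\ge0$ and
$\kappa>0$, and put $u=h(\cdot,\zeta)$ and $\omega=\im\zeta^2=2k\kappa$. Since
$\Wr(\bar u,u)'=-2i\omega|u|^2$, Eq.~(\ref{has}) gives
\begin{equation}
D\equiv2\im(\bar uu')=1+2\omega\int_\xi^\infty|u|^2d\xi'\ \ge1 .
\label{D}
\end{equation}
If $A(\zeta)$ were zero, $u$ would be a multiple of $f$ and $D$ would vanish at
$-\infty$. Therefore
\begin{equation}
A(\zeta)\neq0\quad{\rm for}\quad\re\zeta\ge0,\ \im\zeta>0 .
\label{nozero}
\end{equation}
Now let $k>0$ and define
\begin{equation}
\begin{split}
\tilde U&=U+2(\ln D)'',\\
L\psi&=(\eta^2-\zeta^2)\psi-2\omega\,v\,\Wr(u,\psi),\qquad v=\bar u/D .
\end{split}
\label{step}
\end{equation}
The identity $\bar uD''-2\bar u'D'=-2i\omega\bar uD$ gives
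$v''+(\zeta^2+\tilde U)v=0$. If $\psi$ solves (\ref{ode}), then
$\Wr(u,\psi)'=(\zeta^2-\eta^2)u\psi$. Together with $2\omega uv=-(\ln D)'$ this
yields
\[
\begin{split}
(\partial_\xi^2&+\eta^2+\tilde U)L\psi\\
&=-2\omega\,[v''+(\zeta^2+\tilde U)v]\,\Wr(u,\psi)=0 .
\end{split}
\]

The new potential is real and nonsingular by (\ref{D}), and it is also
admissible. At $+\infty$, Eq.~(\ref{has}) shows that $D'=-2\omega|u|^2$ and
$D''=-4\omega\re(\bar uu')$ are $O(1/z)$. At $-\infty$ we integrate
$(u/f)'=A(\zeta)/f^2$ and find, for $0<\delta<\min(\epsilon,2\kappa)$,
\[
u=\frac{A(\zeta)}{2i\zeta}\,e^{i\zeta\xi}[1+O(e^{\delta\xi})],\qquad
\frac{u'}u=i\zeta+O(e^{\delta\xi}).
\]
Up to relative errors $O(e^{\delta\xi})$ we then have $D=2k|u|^2$,
$D'/D=-2\kappa$ and $D''/D=4\kappa^2$. Hence $(\ln D)''=O(e^{\delta\xi})$.

To find the new amplitude, note that $\Wr(u,h)\to0$ at $+\infty$, so that
\begin{equation}
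\tilde h\equiv\frac{Lh}{\eta^2-\zeta^2}
=h-\frac{2\omega\bar u}{D}\int_\xi^\infty uh\,d\xi' .
\label{ht}
\end{equation}
This function has the behavior (\ref{has}), and so it is the large volume
solution of $\tilde U$. For real $\eta\neq0$ and $\xi\to-\infty$, the operator
$L$ multiplies $e^{i\eta\xi}$ by
$\eta^2-\zeta^2-2i\kappa(\eta-\zeta)=(\eta-\zeta)(\eta+\bar\zeta)$. Comparing the
coefficients of $e^{i\eta\xi}$ in (\ref{ht}) we get
$\tilde A=A\,(\eta+\bar\zeta)/(\eta+\zeta)$, and the last factor has modulus one
on the real axis.

Starting from $U_0$ and making $N$ such steps we arrive at an iso-spectral
potential with amplitude (\ref{AN}). On solutions
$L\psi=-\Wr(u,\bar u,\psi)/\Wr(u,\bar u)$, and by (\ref{ht}) each new seed is a
multiple of the transform of a Hankel function $u_j$. For distinct $\zeta_j$,
Crum's formula \cite{crum}, which expresses a chain of Darboux transformations
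through the Wronskian of the original seeds, therefore gives (\ref{UN}).
Coincident values follow because (\ref{step}) and (\ref{ht}) are continuous in
the parameters. The iso-wave functions of (\ref{wdw}) are
\begin{equation}
\Psi_{\rm iso}=e^{i\eta y}\,
\frac{\Wr(u_1,\bar u_1,\dots,u_N,\bar u_N,Z)}
{\Wr(u_1,\bar u_1,\dots,u_N,\bar u_N)}\bigg|_{x-\theta\eta/2},
\label{psiiso}
\end{equation}
where $Z$ is any Bessel function of order $2i\eta$ and argument
$2\sqrt\gamma\,e^{x/2}$.

We next show that no separable iso-potential has been missed. Two estimates for
large $|\eta|$ are needed. The first is
\begin{equation}
|h(\xi,\eta)|+|h'(\xi,\eta)|\le e^{C|\eta|\ln|\eta|}
\label{growth}
\end{equation}
at fixed $\xi$. Indeed, the bound on $\chi$ gives $e^{C|\eta|}$ at the point
where $z=|\eta|$. The interval from that point to $\xi$ has length
$O(\ln|\eta|)$, and $|\eta^2+U|\le C|\eta|^2$ on it, so Gronwall's inequality
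gives (\ref{growth}). By (\ref{bog}), (\ref{A0}) and Stirling's formula,
$B=A/A_0$ obeys a bound of the same form for $\im\eta\ge0$.

The second estimate concerns the ray $\arg\eta=\pi/4$. There
$Q=\eta^2+\gamma e^\xi$ satisfies $|Q|^2=|\eta|^4+\gamma^2e^{2\xi}$ and
$\im\sqrt Q>0$. The functions
$e_\pm=Q^{-1/4}\exp(\pm i\int_0^\xi\sqrt Q)$ solve $e''+(Q-\rho)e=0$, where
$\rho=Q^{1/4}(Q^{-1/4})''$ and $|\rho|\le\gamma e^\xi/|Q|$. Write the Volterra
equations for $h/e_+$ from $+\infty$ and for $f/e_-$ from $-\infty$. Because
$\im\sqrt Q>0$, their kernels are bounded by $|q+\rho|\,|Q|^{-1/2}$, and
\[
\int\frac{|q+\rho|}{|Q|^{1/2}}\,d\xi\le\frac{\|q\|_1}{|\eta|}
+\int_0^\infty\!\frac{ds}{(|\eta|^4+s^2)^{3/4}}\le\frac C{|\eta|}.
\]
Thus, up to factors $1+O(1/|\eta|)$,
\begin{equation}
\begin{split}
h&=c_+e_+,\qquad h'=i\sqrt Q\,h,\\
f&=c_-e_-,\qquad f'=-i\sqrt Q\,f,\qquad A=2ic_+c_- .
\end{split}
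\label{wkb}
\end{equation}
The constants $c_\pm(\eta)$ are fixed by the normalizations at $\pm\infty$ and
do not depend on $q$. It follows that
\begin{equation}
B(\eta)=1+O(1/|\eta|),\qquad\arg\eta=\pi/4 .
\label{ray}
\end{equation}

Suppose now that $U$ is iso-spectral, so $|B|=1$ on the real axis. As in other
problems where only a modulus is known \cite{klibanov}, the remaining freedom
lies in the zeros. Recall the Phragm\'en-Lindel\"of theorem \cite{titchmarsh}: a
function analytic in a closed sector of opening $\pi/p$, bounded on the edges
and $O(\exp|\eta|^{p'})$ inside with $p'<p$, is bounded by its supremum on the
edges. Applied to the sectors $0\le\arg\eta\le\pi/4$ and
$\pi/4\le\arg\eta\le\pi$, it shows that $B$ is bounded. Applied again to the
upper half plane, it gives $|B|\le1$ there.

The identity $B(\eta)\overline{B(\bar\eta)}=1$ extends to
$|\im\eta|<\epsilon/2$, so $B$ has no zeros in this strip. By (\ref{nozero}),
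its zeros in the upper half plane can then be written as $-\bar\zeta_j$, with
$\re\zeta_j>0$ and $\im\zeta_j\ge\epsilon/2$. Choose any $N$ of them, counting
multiplicity, and let $B_N$ be the product in (\ref{AN}). The quotient $B/B_N$
is bounded and has modulus one on the real axis, so $|B|\le|B_N|$. On the ray,
\[
|B_N|=1-\frac{\sqrt2}{|\eta|}\sum_{j=1}^N\im\zeta_j+O(|\eta|^{-2}).
\]
Comparison with (\ref{ray}) bounds $\sum_j\im\zeta_j$ independently of the
choice of zeros. Each term is at least $\epsilon/2$, so there are finitely many
zeros, and we may include them all in $B_N$. Then $-\ln|B/B_N|$ is a nonnegative
harmonic function on the half plane that vanishes on the boundary, hence a
multiple of $\im\eta$. By (\ref{ray}) the multiple is zero and $B=B_N$. We have
shown that $A=A_N$.

It remains to see that $A$ determines a separable potential, for which we adapt
Bennewitz's proof of the Borg-Marchenko theorem \cite{bennewitz}. Label by $1$
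and $2$ the solutions for two potentials with the same $A$, and hence the same
$A^\sharp$. At fixed $\xi$, Eq.~(\ref{bog}) gives
\[
G(\eta)\equiv h_2h_1^*-h_2^*h_1=\frac{i\,(h_2f_1-h_1f_2)}{A}.
\]
The first expression is entire, with the growth (\ref{growth}). By (\ref{wkb})
the second is $O(1/|\eta|)$ on the ray. Since $G(-\eta)=G(\eta)$ and
$G(\bar\eta)=-\overline{G(\eta)}$, the function $G$ tends to zero on all four
diagonal rays. The Phragm\'en-Lindel\"of and Liouville theorems give $G=0$.
Thus $h_1/\bar h_1=h_2/\bar h_2$ for real $\eta$, where the $h_j$ have no zeros
because $\Wr(\bar h_j,h_j)=i$. Differentiating and using
$(h/\bar h)'=i/\bar h^2$ we get $h_1=\pm h_2$, and the two potentials coincide.
This proves the main result when $\hat w=0$.

We now let the potential depend on $y$. What we need is the following uniqueness
theorem. {\it If two admissible potentials $\hat U_1$ and $\hat U_2$ have the
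same $q$ and the same scattering map, then $\hat w_1=\hat w_2$.} The idea is that
(\ref{wdw2}), although nonlocal in $x$, is an evolution equation in $t$ with
polynomial coefficients. We can therefore make $t$ complex and use it in place
of the spectral parameter, which is no longer available.

Take $R$ large enough for both potentials. In the slab, the column vector
$\Phi=(\psi,(\partial_t+\partial_\xi)\psi)$ satisfies
\begin{equation}
(\partial_t+\partial_\xi)\Phi=M_t\Phi-\cV_j\Phi,\qquad\cV_j=\sigma\hat U_j,
\label{sys}
\end{equation}
\[
M_t=\begin{pmatrix}0&1\\-\eta_t^2&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Here $\eta_t$ is multiplication by $(t-\xi)/\theta$, and $\hat U_j$ is bounded
on $L^2(-R,R)$. A solution is a continuous function of $t$ with values in
$L^2(-R,R)^2$ that is absolutely continuous and satisfies (\ref{sys}) along
almost every line $\eta={\rm const}$. Its values at $\xi=-R$ and $\xi=R$ will be
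called its entry and exit data. Integrals of operators are taken in the strong
sense.

Let $T_a$ be the shift $\Phi(\xi)\mapsto\Phi(\xi-a)$, with the value zero when
$\xi-a$ is outside the slab. For complex $t$, $s$ with $t-s$ real, of either
sign, define
\[
E(t,s)=e^{(t-s)M_t}\,T_{t-s}=T_{t-s}\,e^{(t-s)M_s}.
\]
This operator vanishes for $|t-s|\ge2R$, and $E(t,r)E(r,s)=E(t,s)$ when $r$ lies
between $s$ and $t$. The convergent Dyson series defines operators $P_j$ with
\begin{equation}
\begin{split}
P_j(t,s)&=E(t,s)-\int_s^tE(t,r)\cV_jP_j(r,s)\,dr\\
&=E(t,s)-\int_s^tP_j(t,r)\cV_jE(r,s)\,dr .
\end{split}
\label{dyson}
\end{equation}
At fixed $t-s$ they are entire functions of $t$.

Put $\langle t\rangle=1+|t|$ and measure a vector at time $t$ by
$\|\Phi^{(1)}\|+\|\Phi^{(2)}\|/\langle t\rangle$. The norms of matrix operators
below refer to these norms at the corresponding times. Then
$\|\cV_j\|\le C/\langle t\rangle$. In any strip $|\im t|\le b$ the operator $E$
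is uniformly bounded, and so $\|E(t,s)\|\le C_be^{-2|t-s|}$. Since
$|\int_s^tdr/\langle r\rangle|\le2\ln(1+|t-s|)$, Gronwall's inequality bounds
$e^{2|t-s|}\|P_j(t,s)\|$ by a constant times a power of $1+|t-s|$. Hence, for
potentials of any size,
\begin{equation}
\|P_j(t,s)\|\le C_b'\,e^{-|t-s|},\qquad|\im t|\le b .
\label{decay}
\end{equation}

For real times, add a source $J$ to the right side of (\ref{sys}). Integration
along the lines $\eta={\rm const}$ gives
\begin{equation}
\Phi(t)=P_j(t,s)\Phi(s)+\int_s^tP_j(t,r)J(r)\,dr .
\label{duhamel}
\end{equation}
This holds for $t>s$ if the entry data vanish between the two times, and for
$t<s$ if the exit data do. Conversely, (\ref{duhamel}) defines solutions with
these properties.

Given square integrable entry data $g(t)$ of compact support, put
$\Phi_g=e^{(\xi+R)M_t}g(t-\xi-R)$. By (\ref{duhamel}),
\[
\Phi(t)=\Phi_g(t)-\int_{-\infty}^tP_j(t,r)\cV_j\Phi_g(r)\,dr
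\]
is the unique solution with these entry data that vanishes for $t\ll0$. Its exit
data are locally square integrable and depend continuously on $g$. This
justifies the definition of $S$. For $\eta\neq0$ the amplitudes $a_\pm$ and
$b_\pm$ are related to the entry and exit data by invertible matrices that
depend only on $\eta$ and $q$. By density, our two potentials therefore give the
same exit data for every such $g$.

Let $\Delta=\cV_2-\cV_1$. We claim that for every real $t$
\begin{equation}
\int_{-\infty}^{\infty}P_2(t,s)\,\Delta\,P_1(s,t)\,ds=0 .
\label{orth}
\end{equation}
Fix $t$ and a vector $\Phi_0$, and put $\Phi(s)=P_1(s,t)\Phi_0$. For large $m$
define $\Phi_m(s)=\Phi(s)-P_1(s,-m)\Phi(-m)$ if $s\ge-m$, and $\Phi_m(s)=0$
otherwise. This solves the first equation, with entry data supported in
$[-m,t]$. Subtract from it the solution of the second equation with the same
entry data. The difference $Y$ solves the second equation with source
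$\Delta\Phi_m$, and both its entry and its exit data vanish. Using
(\ref{duhamel}) forward in time,
\[
Y(t')=\int_{-\infty}^{t'}P_2(t',s)\,\Delta\,\Phi_m(s)\,ds ,
\]
which is bounded in $t'$ by (\ref{decay}). Using (\ref{duhamel}) backward from
a time $t''\to+\infty$, the term $P_2(t',t'')Y(t'')$ drops out, and we get the
same formula with lower limit $+\infty$. At $t'=t$ the two formulas give
$\int_{-\infty}^\infty P_2(t,s)\Delta\Phi_m(s)\,ds=0$. By (\ref{decay}),
$\Phi_m\to\Phi$ uniformly as $m\to\infty$, and (\ref{orth}) follows.

For complex $t$ consider the two integrals along horizontal half lines
\[
K_\pm(t)=\int_{t\pm\infty}^{t}P_2(t,s)\,\Delta\,P_1(s,t)\,ds .
\]
By (\ref{decay}) they are entire, and bounded on each horizontal line. By
(\ref{orth}) they agree on the real axis, so they are one function $K(t)$. This
function satisfies two integral equations, one for each sign,
\begin{equation}
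\begin{split}
K(t)&=\int_{t\pm2R}^{t}E(t,r)\,F(r)\,E(r,t)\,dr,\\
F&=\Delta-\cV_2K+K\cV_1 .
\end{split}
\label{Keq}
\end{equation}
To derive them, let $r$ lie between $s$ and $t$. By (\ref{dyson}),
\[
\begin{split}
\partial_r[E(t,r)P_2(r,s)]&=-E(t,r)\cV_2P_2(r,s),\\
\partial_r[P_1(s,r)E(r,t)]&=P_1(s,r)\cV_1E(r,t).
\end{split}
\]
Integrate the $r$ derivative of $E(t,r)P_2(r,s)\Delta P_1(s,r)E(r,t)$ from $s$
to $t$, then integrate over $s$ and exchange the two integrations. The result is
(\ref{Keq}).

Either equation alone would allow $K$ to grow exponentially with $|\im t|$, but
together they do not. For large $|t|$ the projections
$p_\nu=\frac12(1+\nu M_t/i\eta_t)$, $\nu=\pm1$, are uniformly bounded, add up to
the identity, and satisfy $M_tp_\nu=i\nu\eta_tp_\nu$. Moreover
$\im\eta_t=\im t/\theta$ does not depend on $\xi$. Hence
\[
\begin{split}
\|p_\nu E(t,r)&F(r)E(r,t)p_{\nu'}\|\\
&\le C\,e^{(\nu'-\nu)(t-r)\im t/\theta}\,\|F(r)\|,
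\end{split}
\]
with $C$ independent of $t$. For each of the four pairs $\nu,\nu'$ we choose the
sign in (\ref{Keq}) that makes the exponent nonpositive. Adding the four blocks,
\begin{equation}
\|K(t)\|\le\frac{C}{\langle t\rangle}
\Bigl(1+\sup_{-2R\le a\le2R}\|K(t+a)\|\Bigr)
\label{apriori}
\end{equation}
for all complex $t$ outside some disk.

Enlarge the disk until $C/\langle t\rangle\le\frac12$ outside it, and let
$\mu_0$ be the maximum of $\|K\|$ on it. The supremum $\mu$ of $\|K\|$ on any
horizontal line is finite and satisfies $\mu\le\max(\mu_0,(1+\mu)/2)$. So
$\mu\le\max(\mu_0,1)$ on every line, and (\ref{apriori}) shows that
$\|K(t)\|\to0$ as $|t|\to\infty$. Taking into account the weight in our norm,
the entries $K_{11}$, $K_{12}$ and $K_{22}$ tend to zero as operators on
$L^2(-R,R)$. By Liouville's theorem they vanish identically.

Thus $K=\sigma K_{21}$, and $\sigma^2=0$ gives $F=\Delta$. Take the $12$ entry
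of (\ref{Keq}) with the lower sign and multiply it by $\eta_t$ on both sides. We
obtain the linear equation
\[
\int_0^{2R}\sin(a\eta_t)\,X_a\,\sin(a\eta_t)\,da=0,
\]
where $X_a=T_a(\hat w_2-\hat w_1)T_{-a}$. When the sines are written as
exponentials the cross terms do not depend on $t$, so that
\[
\int_{-2R}^{2R}e^{2iat/\theta}\,e^{-ia\xi/\theta}X_{|a|}\,e^{-ia\xi/\theta}\,da
\]
is constant for real $t$. Its matrix elements are Fourier transforms of
integrable functions, so the constant is zero and the integrand vanishes. Since
$X_a$ is strongly continuous in $a$, we conclude that
$X_0=\hat w_2-\hat w_1=0$. This proves the uniqueness theorem.

The classification now follows. If $\psi$ solves (\ref{wdw2}) and $c$ is real,
then $e^{ic\eta}\psi$ solves the same equation with $\hat w$ replaced by
$\hat w_c=e^{-ic\xi/\theta}\hat w\,e^{ic\xi/\theta}$, which is the translate of
$w$ in $y$. The scattering map of $\hat w_c$ is thus $e^{ic\eta}Se^{-ic\eta}$.
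For an iso-spectral potential this equals $S$, so $\hat w_c=\hat w$ for all $c$.
A bounded self-adjoint operator that commutes with every $e^{ic\xi/\theta}$ is
multiplication by a bounded real function. We can absorb this function in $q$,
and we are back in the separable case, where the potential is one of the $U_N$.

Let us compare with the iso-potentials of \cite{gss}. They come from a real
solution $\varphi$ of (\ref{ode}) for $U_0$, at one real value $E_0$ of
$\eta^2$, with its argument shifted by a constant $x_\theta$ proportional to
$\theta$. In our variables they are $U_0+2(\ln{\cal D})''$ evaluated at
$\xi=x-x_\theta$, with
\[
{\cal D}=\tau+\int_x^0\varphi^2(x'-x_\theta)\,dx'
=\tau_\theta+\int_\xi^\infty\varphi^2\,d\xi'
\]
and $\tau_\theta=\tau-\int_{-x_\theta}^\infty\varphi^2d\xi'$. Changing $\theta$
therefore translates the commutative family and relabels its parameter. The
extrema that appear as $\theta$ grows are those of a displaced commutative
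iso-potential.

These potentials have the same allowed modes as $U_0$, but not the same creation
spectrum. Take $\tau_\theta>0$, so that they are regular. The transform of $f_0$
is $f_0-\varphi\,\Wr(\varphi,f_0)/[(\eta^2-E_0){\cal D}]$, which is still
proportional to $e^{-i\eta\xi}$ at $-\infty$. At $+\infty$ a real seed has both
frequencies, $\varphi\sim z^{-1/2}(ce^{iz}+\bar ce^{-iz})$ with $c\neq0$, and
$\Wr(\varphi,f_0)\to-cA_0-\bar cA_0^\sharp$. The coefficient $iA_0^\sharp$ in
(\ref{bog}) is then replaced by
\[
iA_0^\sharp+\frac{c\,(cA_0+\bar cA_0^\sharp)}{\tau_\theta(\eta^2-E_0)} .
\]
For large $\eta$ this gives $n\sim|c|^4/(\tau_\theta^2\eta^4)$ instead of the
Planck tail.

We can now address the proposed link with dark energy. The functions (\ref{UN})
do not contain $\theta$, which enters (\ref{psiiso}) only through the
translation $x\to x-\theta\eta/2$. The number of extrema and the values at the
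minima are thus the same for all $\theta$, and by the classification this is
true of every admissible iso-potential. The deformations need not be small,
since the limits of $D'/D$ found above give the sum rule
\begin{equation}
\int_{-\infty}^\infty(U_N-U_0)\,dx=4\sum_{j=1}^N\im\zeta_j .
\end{equation}
They are however transient, with $U_N/U_0=1+O(e^{-3x/2})$ at large volume. In
this class, iso-spectrality cannot produce a vacuum energy controlled by
$\theta$.

To summarize, we have obtained in closed form all the admissible potentials that
share the transition probabilities of the exponential model in noncommutative
quantum cosmology, together with their wave functions and scattering amplitudes.
They are labeled by finite lists of points in a quadrant, which can be read off
from the phases of the amplitudes. Like the potentials of \cite{gss}, they are
functions of $6\alpha-\lambda\phi$. Such a function has the form
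$e^{6\alpha}V(\phi)$ only if $U'=U$, so for $N\ge1$ they describe an energy
density that depends on the scale factor as well as on the field. We have not
treated $\lambda^2>6$, nor $y$ dependent terms that extend beyond a slab.

Finally, the proof of the uniqueness theorem used only the map from entry to
exit data and the boundedness of $\hat U$ in the slab. It applies without change
to other backgrounds, and to any wave equation of the form (\ref{wdw}) on the
Moyal plane whose potential is known and independent of $y$ outside a slab.

\end{document}
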